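# Superconformal, curved and singular twists of the abelian (2,0) tensor multiplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saberi and Williams computed the twists of the abelian six-dimensional (2,0) tensor multiplet by constant supercharges on flat space. We compute its twist by every square-zero element of the superconformal algebra $\mathfrak{osp}(8|4)$. In arbitrary curved backgrounds, we determine the twisted complex locally for every square-zero supercharge of constant nonzero rank. We also show that the further twists of the holomorphic theory on a complex threefold are governed by singular holomorphic foliations. This answers a question of Saberi and Williams.

## 1. Introduction

### 1.1 Previous results

Saberi and Williams [SW1] formulated the multiplet $\mathcal T$ as a presymplectic BV theory and computed its two twists by constant supercharges on $\mathbb R^6$. They observed that the answers make sense on complex threefolds and on products $M^4\times\Sigma$, respectively. They left the superconformal action for future work. They also wrote down global versions of the non-minimal twist using a holomorphic one-form or bivector, and asked how these depend on that datum [SW1, §5.1].

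The following results are also known.

- The minimal twist was rederived using pure spinors [SW2].
- The holomorphic twist of the stress tensor multiplet is the exceptional Lie superalgebra $E(3|6)$ [HRSW].
- The square-zero elements of superconformal algebras are classified in [EGL], without computing twists of specific theories.
- The protected local operators of the free multiplet form a $U(1)$ current algebra [BRR, §3]. A version for factorization algebras is announced without proof in the introduction of [RW].

We use the flat minimal twist of [SW1] as an input. The idea of treating other twists as deformations of the minimal one is from [SW1] and, for four-dimensional superconformal twists, from [SW3].

### 1.2 The models

A *complex* is a $\mathbb Z/2$-graded smooth vector bundle with an odd square-zero differential operator. Maps and homotopies are differential operators. A *theory* is a complex with an invariant, odd, graded skew local pairing $\varpi$, which may be degenerate. An *equivalence* of theories is a homotopy equivalence that preserves the pairing up to a coboundary.

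**The holomorphic models.** Let $X$ be a connected complex threefold with canonical bundle $K$. Let $N$ be a holomorphic rank-two bundle with $\Lambda^2N=K$. For a holomorphic map $\eta:N\to\Omega^1$, define $\eta^\dagger:\Omega^2\to N$ by $\eta^\dagger F\wedge\nu=F\wedge\eta\nu$. Put

$$E_\eta^{\rm ev}=\mathcal O\oplus N,\qquad E_\eta^{\rm odd}=\Omega^1,\qquad \delta(c,\nu)=dc+\eta\nu,\qquad \delta A=(0,\eta^\dagger dA).$$

Let $\mathbb E_\eta$ be the Dolbeault resolution of $E_\eta$, with the pairing induced by the density $dA\wedge A'+\nu\wedge\nu'$. The pairing is invariant because

$$d(\eta\nu)\wedge A+\nu\wedge\eta^\dagger dA=d(\eta\nu\wedge A).$$

The theory $\mathbb E_0$ is the minimal twist of [SW1]. It is $\mathbb Z$-graded, with $\mathcal O$ in degree $-2$ and $\Omega^1\oplus N$ in degree $-1$; the summand $N$ is fermionic. The maps $\eta$ are the odd sections of $E(3|6)$, and the formula for $\delta$ is modelled on the known $E(3|6)$-module $\Omega^2_{\rm cl}\oplus N$ (see [KR, RW]).

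**The foliated models.** A *transversely holomorphic foliation* (THF) on an oriented six-manifold is, here, a line subbundle $L\subset T^*_{\mathbb C}$ locally spanned by some $dz$ with $dz\wedge d\bar z\ne0$. Let $I$ be the ideal of smooth forms generated by $L$. Set

$$\Omega_L=(\Omega^\bullet/I)[2],\qquad \varpi(a,a')=\int d\tilde a\wedge\tilde a',$$

where $\tilde a$ is the lift of $a$ to $\Lambda^\bullet P$ for a complement $P$ of $L$. Changing $P$ changes the lift by a map $t$ with values in $I$. It changes $\varpi$ by the coboundary of $-\int ta\wedge a'$. On $M^4\times\Sigma$, this theory is the non-minimal twist of [SW1].

### 1.3 New results

**Theorem A (all superconformal twists).** Every nonzero odd square-zero $q\in\mathfrak{osp}(8|4)$ defines a theory $\mathcal T^q$ on $S^6$. Such $q$ form three orbits of $\mathrm{Spin}(7,1)\times\mathrm{Sp}(4,\mathbb C)$. On a suitable conformal chart $\mathbb C^3=S^6\setminus\{\infty\}$, with coordinates $(w_1,w_2,z)$, there is an equivalence of theories $\mathcal T^q\simeq\mathbb E_\eta$. Here $N=\mathcal O^2$, $\eta(\beta,\gamma)=\beta\omega$, and

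$$\text{I: }\omega=0,\qquad \text{II: }\omega=dz,\qquad \text{III: }\omega=w_1dw_2-w_2dw_1 .$$

1. In type III these charts cover $S^6$. On each chart the odd cohomology sheaf vanishes and the even one is $\mathcal O_\omega\oplus\mathcal O_Z$. Here $Z=\{w=0\}$. The sheaf $\mathcal O_\omega$ consists of holomorphic functions of $[w_1:w_2]$ off $Z$, and has stalk $\mathbb C$ along $Z$.
2. In type III, let $\pi(w,z)=z$. There is a quasi-isomorphism $j:\Omega^{0,\bullet}_{\mathbb C}\to\pi_!\mathbb E_\eta$ with $\varpi(jg,jg')=(2\pi i)^2\int\partial g\wedge g'$. So the pushforward with proper supports is the chiral boson, including its pairing.
3. In types I and II, for every compact $Y\subset\mathbb C^3$,
$$H^\bullet(S^6\setminus Y,\mathcal T^q)\cong\mathbb C\oplus H^{\bullet+1}_Y(\mathbb C^3,\mathbb E_\eta).$$

Types I and II away from $\infty$ are the two twists computed in [SW1].

**Theorem B (all further holomorphic twists).**

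1. The following are equivalent for $\eta\neq0$:
   - $\delta^2=0$;
   - $\eta$ has square zero in $E(3|6)$;
   - $\eta=\omega\circ s$, where $L$ is a line bundle, $\omega:L\to\Omega^1$ satisfies $\omega\wedge d\omega=0$, and the zero scheme $C$ of $s:N\to L$ is empty or a curve.
2. Let $\mathcal B=[\mathcal O\xrightarrow{d}\Omega^1/\omega L\xrightarrow{\omega\wedge d}KL^{-1}]$, in degrees $0,1,2$. There is an exact sequence of sheaves
$$0\to\mathcal H^2(\mathcal B)\to\mathcal H^{\rm ev}(E_\eta)\to\mathcal H^0(\mathcal B)\xrightarrow{\omega^{-1}d}L|_C\to\mathcal H^{\rm odd}(E_\eta)\to\mathcal H^1(\mathcal B)\to0 .$$
3. Let $Z$ be the zero scheme of $\omega$. The support of $\mathcal H^2(\mathcal B)$ is exactly $Z$. The stalks of $(\mathcal H^0,\mathcal H^1,\mathcal H^2)(\mathcal B)$ at $x$ are as follows.
   - If $x\notin Z$, then $\omega$ is a unit times $dz$, and the stalks are $(\mathbb C\{z\},0,0)$.
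   - If $x$ is isolated in $Z$, then $\omega$ is a unit times $df$, and the stalks are $(\mathbb C\{f\},0,\Omega^3_x/df\wedge d\Omega^1_x)$. The last is the Brieskorn lattice, free over $\mathbb C\{f\}$ of rank the Milnor number.
   - If $Z$ is a curve at $x$ and $d\omega(x)\ne0$, then $\omega=p_1(w)dw_1+p_2(w)dw_2$ in suitable coordinates. With $u=p_1\partial_2-p_2\partial_1$ acting on $\mathbb C\{w_1,w_2\}$, the stalks are $(\ker u,\ (p_1,p_2)/\operatorname{im}u,\ \mathcal O_{Z,x})$.
4. Suppose $N=L\oplus KL^{-1}$, $s$ is the projection, and $Z=\emptyset$. Then $\mathbb E_\eta\simeq\Omega_L$ as theories, and this complex determines the THF $L$.

The complexes in the question of [SW1, §5.1] are $\mathcal B$ for $L=\mathcal O$ (a one-form) and $L=K$ (a bivector). They are defined only when the form is integrable or the bivector is Poisson. If the datum has no zeros, they depend on exactly its THF, and forget the complex structure along the leaves. Every zero contributes additional cohomology.

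For the last theorem, a *background* is a square-zero differential on the BV fields of a Riemannian six-manifold $M$. It must kill the constant ghost, and its leading symbol at $x$ must be the flat twisted differential of a supercharge $q(x)$. The lower-order terms are arbitrary. See Definition 4.1.

**Theorem C (curved backgrounds).** Consider a background in which $q$ has constant rank.

1. If the rank is one, the almost complex structure defined by $q$ is integrable. The twisted complex is homotopy equivalent to $\mathbb E_0$, for some holomorphic rank-two bundle $N$, with terms of degree $\geq2$ added to the differential.
2. If the rank is two, $q$ defines a THF $L$. The twisted complex is homotopy equivalent to $\Omega_L$, with terms of degrees $3$ and $5$ added to the differential.

In both cases the added terms can be removed locally by an automorphism.

Killing spinors are known to give analogous geometric structures in dimensions three and four [KTZ].

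All our results are classical and perturbative, as in [SW1]. Theorem C makes no claim about the pairing or about points where the rank jumps.

## 2. Proof of Theorem B

**(1)** Choose a local frame $e_1,e_2$ of $N$. Put $\mathrm{vol}=e_1\wedge e_2$ and $\eta_i=\eta e_i$. Then

$$\eta^\dagger F=\frac{F\wedge\eta_2}{\rm vol}\,e_1-\frac{F\wedge\eta_1}{\rm vol}\,e_2 .$$

The operator $\delta^2$ vanishes on $E^{\rm ev}_\eta$ exactly when $d(\eta\nu)\wedge\eta\nu'=0$ for all $\nu,\nu'$. This says

$$\eta_1\wedge\eta_2=0,\qquad d\eta_i\wedge\eta_j=0\quad\text{for all }i,j. \tag{2.1}$$

The first equation gives $\eta\eta^\dagger=0$, so $\delta^2$ then vanishes on $E_\eta^{\rm odd}$ as well.

In $E(3|6)$, the equation $[\eta,\eta]=0$ says that $\eta_1\wedge\eta_2$ and all $d\eta_i\wedge\eta_j+d\eta_j\wedge\eta_i$ vanish. Differentiating $\eta_1\wedge\eta_2=0$ shows that $d\eta_i\wedge\eta_j$ is symmetric in $i,j$. So this condition is also equivalent to (2.1).

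If (2.1) holds, the image of $\eta$ is torsion-free of rank one. Its double dual $L$ is a line bundle, and $\eta$ factors as $N\xrightarrow{s}L\xrightarrow{\omega}\Omega^1$, with $s$ surjective outside codimension two. Since $s$ is locally a pair of functions, $C$ is empty or a curve. Finally, for any factorization $\eta_i=s_i\omega$ we have $d\eta_i\wedge\eta_j=s_is_j\,d\omega\wedge\omega$. This proves (1).

**(2)** The Koszul complex of $s$ gives an exact sequence

$$0\to KL^{-1}\xrightarrow{s^\dagger}N\xrightarrow{s}\mathcal I_CL\to0,$$

and $\eta^\dagger F=s^\dagger(F\wedge\omega)$. The map $\omega$ is injective on sheaves.

Consider the map $\mathcal H^{\rm ev}\to\mathcal H^0(\mathcal B)$ given by $(c,\nu)\mapsto c$. Its kernel is $\ker s/\eta^\dagger d\Omega^1=\mathcal H^2(\mathcal B)$. Its image consists of the $c$ with $dc\in\omega(\mathcal I_CL)$, which is the kernel of the map to $L|_C$.

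Next,

$$\mathcal H^{\rm odd}=\{A:\omega\wedge dA=0\}\big/\big(d\mathcal O+\omega(\mathcal I_CL)\big).$$

This surjects onto $\mathcal H^1(\mathcal B)$. The kernel is $\omega L$ modulo $\omega(\mathcal I_CL)+(d\mathcal O\cap\omega L)$, which is the cokernel of the map to $L|_C$.

**(3)** The image of $\omega\wedge d$ lies in $\mathcal I_ZKL^{-1}$, so $\mathcal H^2(\mathcal B)$ is nonzero at every point of $Z$. Off $Z$, Frobenius' theorem identifies $\mathcal B$ with the relative de Rham complex of a submersion $z$, and the Poincaré lemma applies.

At an isolated zero, Malgrange's theorem [Ma] gives $\omega=g\,df$ with $g$ a unit and $f(x)=0$. That theorem applies to every integrable germ whose zero set has codimension at least three. The partial derivatives of $f$ form a regular sequence, so $df\wedge dA=0$ exactly when $dA\in df\wedge\Omega^1$. Thus $\mathcal H^0$ and $\mathcal H^1$ are those of the relative de Rham complex of $f$. By Brieskorn [Br] they are $\mathbb C\{f\}$ and $0$. The group $\mathcal H^2$ is the Brieskorn lattice by definition; its rank and freeness are proved in [Br, Se].

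In the third case we follow Kupka [Ku]. Define a nonvanishing vector field $v$ by $\iota_v\mathrm{vol}=d\omega$. Then $\iota_vd\omega=0$, and integrability gives $\iota_v\omega=0$. In coordinates with $v=\partial_z$, the form $\omega$ has the stated shape. The functions $p_1,p_2$ are coprime because $Z$ is a curve. This gives $\mathcal H^0=\ker u$.

Modulo exact forms, every one-form is $A=A_1dw_1+A_2dw_2$, and then

$$\omega\wedge dA=(p_2\partial_zA_1-p_1\partial_zA_2)\,dw_1\,dw_2\,dz .$$

Hence $\mathcal H^2=\mathcal O_{Z,x}$. If this expression vanishes, coprimality gives $A-A|_{z=0}\in\mathcal O\omega$. So the map

$$\Omega^1_{\mathbb C^2,0}/(d\mathcal O+\mathcal O\omega)\longrightarrow\mathcal H^1$$

is surjective. Restriction to $z=0$ shows that it is injective. Wedging with $\omega$ identifies its source with $(p_1,p_2)/\operatorname{im}u$.

**(4)** Let $N=L\oplus KL^{-1}$. Off $Z$, the form $\omega$ identifies $\Omega^{0,\bullet}(L)$ with $I^{1,\bullet}$, and $\Omega^{0,\bullet}(KL^{-1})$ with $\Omega^{2,\bullet}/I$. An element of $\mathbb E_\eta$ of degree $n-2$ is then a tuple $x=(a_0,a_1,a_2,b)$. Here $a_p\in\Omega^{p,n-p}$, with $a_2$ taken modulo $I$, and $b\in I^{1,n}$. With the Koszul signs written out,

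$$\delta x=(\bar\partial a_0,\ \ \partial a_0+\bar\partial a_1+b,\ \ \partial a_1+\bar\partial a_2,\ \ -\bar\partial b), \tag{2.2}$$

$$\varpi(x,x')=\int\partial a_1\wedge a_1'-b\wedge a_2'+(-1)^na_2\wedge b'. \tag{2.3}$$

Suppose $Z=\emptyset$. The map $x\mapsto a_0+a_1+a_2 \bmod I$ is a chain map onto $\Omega_L$. Its kernel is the cone of the identity of $I^{1,\bullet}$, so it is contractible.

Choose a complement $P=P^{1,0}\oplus\Lambda^{0,1}$ of $L$. Define a section by

$$i(a)=\big(\tilde a_0,\tilde a_1,\tilde a_2,-\mathrm{pr}_I(\partial\tilde a_0+\bar\partial\tilde a_1)\big).$$

Its image consists of the $x$ for which the $a_1$-components of both $x$ and $\delta x$ lie in $\Lambda^\bullet P$. This is a subcomplex, so $i$ is a chain map and a homotopy equivalence.

Since $\Lambda^3P^{1,0}=0$, we may replace $b$ by $-\partial\tilde a_0-\bar\partial\tilde a_1$ in (2.3), and likewise $b'$. Integrating the last term by parts gives $\varpi(ia,ia')=\int d\tilde a\wedge\tilde a'$.

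Finally, a homotopy equivalence $\Omega_L\to\Omega_{L'}$ induces an isomorphism of cohomology sheaves of the form $g(z)\mapsto\sum_{k\le m}h_k\,g^{(k)}(z)$. Every open set contains a smaller one on which the leading coefficient $h_m$ is nowhere zero. Apply a complex vector field $v$ annihilating $L'$. The coefficient of $g^{(m+1)}$ gives $h_m\,v(z)=0$. So $L=L'$ on a dense set, and hence everywhere. ∎

## 3. The chiral boson

**Proposition 3.1.** Statements A(1) on cohomology and A(2) hold for the model $\mathbb E_\eta$ with $\omega=w_1dw_2-w_2dw_1$.

*Proof.* Put $v=w_1\partial_1+w_2\partial_2$. In B(3) we have $u=-v$, which is bijective on the maximal ideal. Together with B(2), this gives the cohomology sheaves. The extension splits because the complex is $\mathbb Z$-graded.

*Cohomology of the pushforward.* The differential of $E_\eta$ is

$$(c,\beta)\mapsto dc+\beta\omega,\qquad A\mapsto\gamma=\frac{dA\wedge\omega}{dw_1dw_2dz}.$$

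Let $F_{12}$ be the coefficient of $dw_1dw_2$ in $dA$. Then $\iota_vdA=F_{12}\,\omega-\gamma\,dz$. Define

$$h(A)=(c,\beta)=(\iota_vA,F_{12}),\qquad h(\gamma)=-\gamma\,dz .$$

The operator $\delta h+h\delta$ equals $v$ on $c$ and $\gamma$, the Lie derivative $\mathcal L_v$ on $A$, and $v+2$ on $\beta$.

Cover the complement of a closed bidisc by the two sets $|w_i|>R$. This shows that $R^k\pi_!\mathcal O=0$ for $k\ne2$. It also shows that the stalks of $R^2\pi_!\mathcal O$ consist of the series

$$\sum_{m,n\ge1}g_{mn}(z)\,w_1^{-m}w_2^{-n}$$

that converge for large $|w_1|,|w_2|$. On each monomial, $\delta h+h\delta$ acts by a negative integer, with one exception: it kills the term $m=n=1$ of $\beta$. Dividing by nonzero integers preserves convergence, so the cohomology is given by this one coefficient. Consequently the chain map

$$\tau:\pi_!\mathbb E_\eta\to\Omega^{0,\bullet}_{\mathbb C},\qquad \tau(x)=\int_{\mathbb C^2}dw_1dw_2\wedge\beta ,$$

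which induces a nonzero multiple of the residue, is a quasi-isomorphism.

*The map $j$.* Let $\theta=\partial\log|w|^2$. Let $\chi$ be a compactly supported function of $|w|^2$ equal to $1$ near $0$. We have

$$\theta\wedge\omega=dw_1dw_2,\qquad \partial\chi\wedge\theta=0,\qquad d\theta=\bar\partial\theta\in I,\qquad \int_{S^3}\theta\wedge d\theta=(2\pi i)^2 .$$

Since $(d\theta)^2=0$, Stokes' theorem gives

$$\int_{\mathbb C^2}\bar\partial(\chi^r)\wedge\theta\wedge\bar\partial\theta=-(2\pi i)^2\qquad(r=1,2). \tag{3.1}$$

In the notation of (2.2), put

$$j(g)=\big(0,\ \ \bar\partial\chi\wedge\theta\wedge g,\ \ -\chi\,\theta\wedge\partial g,\ \ \bar\partial\chi\wedge\bar\partial\theta\wedge g\big).$$

The third entry extends smoothly over $Z$ as a form with values in $KL^{-1}$, because $\theta\wedge\omega$ is smooth. The other entries vanish near $Z$.

Substitution in (2.2) gives $\delta j(g)=j(\bar\partial g)$. For the third entry, use that $\bar\partial\theta$ and $\partial\bar\partial\chi\wedge\theta=-\partial\chi\wedge\bar\partial\theta$ both lie in $I$.

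Since $dw_1dw_2\wedge\beta=\theta\wedge b$, equation (3.1) gives $\tau j=(2\pi i)^2\,\mathrm{id}$. So $j$ is a quasi-isomorphism.

In (2.3), the first term vanishes because $\theta\wedge\theta=0$. Each of the other two terms equals

$$-\int_{\mathbb C^2}\chi\,\bar\partial\chi\wedge\theta\wedge\bar\partial\theta\ \cdot\int_{\mathbb C}\partial g\wedge g' .$$

By (3.1), their sum is $(2\pi i)^2\int\partial g\wedge g'$. ∎

The Hamiltonian observables on $U$ are $\mathrm{Sym}(\Gamma_c(U,\mathbb E_\eta)[1])$, with bracket induced by $\varpi$, as in [SW1, §4]. The sheaves above are soft. So $j$ identifies the pushforward of these observables with the $\mathbb P_0$-factorization algebra of $U(1)$ currents.

## 4. The physical theory

### 4.1 Inputs

Write $T^*_{\mathbb C}=\Lambda^2S_+$ and $S_-=\Lambda^3S_+=S_+^*$. Let $R=\mathbb C^4$ be symplectic, and let $W=\Lambda^2_0R$. The BV fields of $\mathcal T$ are:

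- ghosts $c_0\in\Omega^0$ and $c_1\in\Omega^1$, in BV degrees $-2$ and $-1$;
- physical fields $B\in\Omega^2$, $\phi\in\Gamma(W)$ and $\psi\in\Gamma(S_-\otimes R)$, in degree $0$;
- antifields $B^+\in\Omega^3_+$, $\phi^+$ and $\psi^+$, in degree $1$.

The differential $d_{\rm BV}$ is $d$ on ghosts. On physical fields it is given by $d_+$, the conformal Laplacian and the Dirac operator. Both $d_{\rm BV}$ and the pairing $\varpi_{\mathcal T}$ are conformally invariant.

We assign weights as follows. The total parity of a field is its weight modulo two.

| weight | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| field | $c_0$ | $c_1$ | $B,\phi$ | $B^+,\psi$ | $\psi^+$ | $\phi^+$ |

An odd operator is *admissible* if its component raising weight by $k$ has order at most $(k+1)/2$. Its *leading symbol* consists of the symbols of these orders.

We use three known results.

**(P1)** [SW1, §3.3]. For constant square-zero $q\in S_+\otimes R$, the twisted differential is

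$$D_q=d_{\rm BV}+\rho_1(q)+\rho_2(q).$$

Here $\rho_1(q)$ is the supersymmetry transformation, and it vanishes on ghosts. The bundle map $\rho_2(q)$ is quadratic in $q$, with components $\phi\to c_1$ and $\psi^+\to\psi$. The construction is Lorentz and $R$-symmetry equivariant. We have $D_q^2=0$, and each summand preserves $\varpi_{\mathcal T}$. By inspection, the component raising weight by $k$ is homogeneous of order $(k+1)/2$.

**(P2)** [SW1, §4]. Let $Q=\epsilon_0\otimes r_+$ be constant. Write $R=\mathbb Cr_+\oplus R'\oplus\mathbb Cr_-$, with $R$-charges $1,0,-1$. Regrade $\mathcal T$ by BV degree plus charge. Then degree $-2$ consists of $c_0$, and degree $-1$ consists of $c_1$, fermions in $S_-\otimes r_-$, and scalars $\nu\in R'\wedge r_-$.

There is a constant-coefficient quasi-isomorphism $\Phi:(\mathcal T,D_Q)\to\mathbb E_0$. It preserves the suitably normalized pairings up to a coboundary. In degrees $\le-1$ it is the projection onto $c_0,c_1,\nu$.

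The map $\Phi$ is in fact a homotopy equivalence through constant-coefficient operators. Indeed, by the Ehrenpreis–Malgrange theorem its cone comes from a bounded exact complex of free $\mathbb C[\partial]$-modules, and such a complex splits.

**(P3)** [CKV, §4; BSV, §4], complexified. The odd part of $\mathfrak{osp}(8|4)$ is $\mathbb S\otimes R$. Here $\mathbb S$ is the space of twistor spinors

$$\epsilon(x)=\epsilon_1+\iota_\zeta x,\qquad \epsilon_1\in S_+,\ \zeta\in S_-,$$

with quadratic form $\zeta(\epsilon_1)$. The element $q=\epsilon\otimes r$ acts on physical fields by

$$\begin{aligned}
\delta_q\phi&=(\langle\epsilon,\psi\rangle\wedge r)_0,\qquad \delta_qB=(\epsilon\otimes\langle r,\psi\rangle)_0,\\
\delta_q\psi&=(dB)_-\cdot\epsilon\otimes r+d\phi(r)\wedge\epsilon+\zeta\otimes\phi(r).
\end{aligned}\tag{4.1}$$

The subscript $0$ denotes the traceless part, and $\phi(r)\in R$ is the contraction. Each term carries a fixed nonzero constant, which we suppress. The assignment $q\mapsto\delta_q$ is linear and is equivariant under conformal and $R$-symmetry transformations. If $[q,q]=0$, then $\delta_q^2$ sends solutions to pure gauge configurations.

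### 4.2 Backgrounds

**Definition 4.1.** Let $M$ be a Riemannian spin six-manifold with an $R$-symmetry bundle. Let $q$ be a pointwise square-zero section of $S_+\otimes R$. A *background* for $q$ is an admissible operator $D$ such that:

- the leading symbol of $D$ at each $x$ is that of $D_{q(x)}$;
- $D^2=0$;
- $D1=0$, where $1$ is the constant ghost.

In the conformal supergravity equations [BSV, (4.1), (4.5)], the connections, curvature and auxiliary fields occur only below the leading symbol. The next lemma shows that $D^2=0$ follows from the usual on-shell closure of a nilpotent supersymmetry.

We use the following *cancellation principle*. The component of $D$ from physical fields to antifields has surjective leading symbol at nonzero real covectors. So a differential operator on antifields that kills its image is zero: otherwise the composite would have nonzero top weighted symbol.

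**Lemma 4.2.** Let $D$ be admissible with leading symbol $D_{q(x)}$. Suppose that $D=d$ on ghosts and that $D$ kills exact two-forms $B$. Suppose also that for every physical field $f$, the physical and antifield components of $D^2f$ vanish. Then $D^2=0$.

*Proof.* Clearly $D^2=0$ on ghosts. The component of $D^2$ from physical fields to ghosts lowers weight by two. It is therefore a bundle map determined by the leading symbol, and it vanishes by (P1). So $D^2f=0$ for physical $f$.

It follows that $D^2(Df)=0$. Thus $D^2$ kills the antifield component of every $Df$. By cancellation, $D^2=0$ on antifields. ∎

**Proposition 4.3.** For square-zero $q\in\mathfrak{osp}(8|4)$, the transformation $\delta_q$ extends to a background

$$D_q=d_{\rm BV}+\rho_1(q)+\rho_2(q(x))$$

on $S^6$ that preserves $\varpi_{\mathcal T}$.

We define $\mathcal T^q=(\mathcal T,D_q,\varpi_{\mathcal T})$.

*Proof.* Conformal transforms of constant supercharges span $\mathbb S\otimes R$. By (P1) and (P3), $\delta_q$ therefore extends to an admissible operator $\rho_1(q)$ of BV degree zero. This operator vanishes on ghosts, anticommutes with $d_{\rm BV}$ and preserves $\varpi_{\mathcal T}$. By cancellation it is unique, and its leading symbol is that of $\rho_1(q(x))$.

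Work in a flat chart. Each $q(x)$ is square-zero as a constant supercharge, since its square is the value at $x$ of the conformal vector field underlying $[q,q]$.

Let $\mu$ be the component of $D_q^2$ from physical fields to physical fields. It preserves weight and its first-order symbol vanishes, so it is a bundle map. It kills exact two-forms, and hence all $B$.

By (P3), $\mu$ sends solutions to pure gauge configurations. Constant $\psi$ and affine $\phi$ are solutions. So the only possible component of $\mu$ is $\phi\mapsto B=\sum\phi^a\kappa_a$, and this form is closed for all affine $\phi$. That forces $\xi\wedge\kappa_a=0$ for every covector $\xi$, so $\mu=0$. Lemma 4.2 now applies.

On the overlap of two charts, the difference of the two maps $\rho_2$ anticommutes with $d_{\rm BV}$. Its component $\psi^+\to\psi$ vanishes by cancellation. Its component $\phi\to c_1$ is a bundle map with values in closed forms, so it vanishes too. Hence the operators glue. ∎

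## 5. Rigidity of the minimal twist

**Lemma 5.1.** Let $\mathcal K$ be the de Rham–Dolbeault complex of $\mathbb R^a\times\mathbb C^b$. The complex of differential operators $\mathcal K\to\mathcal K$ has cohomology only in degree zero, where it consists of the holomorphic differential operators on $\mathbb C^b$. This holds both for germs and globally.

*Proof.* Precomposition with the differential gives the Koszul complex of the regular sequence $\partial_x,\partial_{\bar z}$ acting on the right of $C^\infty[\partial_x,\partial_{\bar z},\partial_z]$. Its cohomology is $\mathcal K\otimes\mathbb C[\partial_z]$. On this, postcomposition induces the differential of $\mathcal K$. Now apply the Poincaré–Dolbeault lemma. ∎

**Lemma 5.2.** On $\mathbb C^3$ the following hold.

(a) The endomorphism complex of $\mathbb E_0$ has no cohomology in negative degrees.

(b) A closed endomorphism of degree zero that acts by zero on the cohomology sheaves is null-homotopic.

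(c) The complex of local bilinear forms on $\mathbb E_0$ has no cohomology in degrees below $-1$. An exact form of degree $-1$ given by holomorphic operators is zero.

Parts (a) and (b) also hold within constant-coefficient operators.

*Proof.* By Lemma 5.1, we may compute with holomorphic operators on $E_0=[\mathcal O\to\Omega^1\oplus N]$.

(a) A closed operator of degree $-1$ is a map $h:\Omega^1\oplus N\to\mathcal O$ with $d\circ h=0$. Taking symbols gives $h=0$. There are no operators of lower degree.

(b) In degree $-1$, the endomorphism is an operator $f$ with values in closed one-forms. Its symbol satisfies $\xi\wedge\sigma(f)=0$, so it is divisible by $\xi$. Induction on the order gives $f=d\circ h$. After subtracting the coboundary of $h$, we are left with an operator $\mathcal O\to\mathcal O$ killed by $d$. Such an operator is zero.

(c) Bilinear forms are operators into the Serre dual complex, so Lemma 5.1 applies to them as well. A holomorphic form pairs elements whose degrees sum to at most $-1-1+3=1$. So there are no holomorphic forms of degree below $-1$, which gives both claims.

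With constant coefficients, the proof of Lemma 5.1 shows that the endomorphism cohomology is the holomorphic one tensored with $\Lambda^{0,\bullet}$. By the holomorphic statement (a), this adds nothing in degrees $\le0$. The arguments for (a) and (b) preserve constant coefficients. ∎

## 6. Proof of Theorem A

**Step 1: normal forms.** Write $q=\sum\epsilon_i\otimes r_i$ with both families linearly independent. The components of $[q,q]$ in $\Lambda^2\mathbb S\oplus\mathrm{Sym}^2R$ are nonzero multiples of

$$\sum\langle r_i,r_j\rangle\,\epsilon_i\wedge\epsilon_j\qquad\text{and}\qquad\sum(\epsilon_i,\epsilon_j)\,r_ir_j .$$

So $q$ has square zero exactly when both spans are isotropic, and its rank is then at most two (compare [EGL]).

In a special unitary basis $e_0,\dots,e_3$ of $S_+$, a point of $\mathbb R^6$ is

$$x=e_0\wedge(\bar w_1e_1+\bar w_2e_2+\bar ze_3)+w_1\,e_2\wedge e_3+w_2\,e_3\wedge e_1+z\,e_1\wedge e_2 .$$

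The covectors $e_0\wedge e_i$ are $dw_1,dw_2,dz$. A null twistor spinor with $\zeta\ne0$ becomes, after a rotation and a translation, a multiple of

$$\iota_{e^3}x=-\bar ze_0+w_2e_1-w_1e_2 . \tag{6.1}$$

This vanishes only at the origin, since its value at $\infty$ is $\zeta$. If $\zeta=0$, the spinor is constant and vanishes only at $\infty$. So every nonzero null twistor spinor has exactly one zero on $S^6$.

Choose any nonzero spinor in the span of the $\epsilon_i$, and move its zero to $\infty$. After a rotation we can write $q=Q+Q'$, with $Q=e_0\otimes r_+$ and $Q'=\epsilon\otimes r'$ for some $r'\in R'$. Isotropy gives $\zeta(e_0)=0$. Up to scale, there are three cases:

- type I: $\epsilon=0$;
- type II: $\epsilon=e_3$;
- type III: $\epsilon$ is (6.1).

In each case $\omega=e_0\wedge\epsilon$ is the form in the theorem, up to scale.

The group $\mathrm{Sp}(4,\mathbb C)$ is transitive on isotropic frames, so each type is a single orbit. Types II and III are distinguished by whether $q$ has a zero. In type III the spinors $e_0$ and $\epsilon$ have different zeros, so the two corresponding charts cover $S^6$.

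**Step 2: the action of $Q'$ on the minimal twist.** Type I is (P2), so assume $Q'\ne0$. Expand $D_q=D_Q+D^{(1)}+D^{(2)}$ in powers of $Q'$. In the grading of (P2), the term $D^{(k)}$ has degree $1-k$.

The cohomology sheaves of $\mathbb E_0$ are $\mathbb C$ in degree $-2$ and $\Omega^2_{\rm cl}\oplus N$ in degree $-1$.

Let $(c_1,\psi,\nu)$ be a $D_Q$-cocycle of degree $-1$. By (4.1), the $\phi$-component of the cocycle equation says $\langle e_0,\psi\rangle=0$. Thus $\psi$ lies in $e_0\wedge\Lambda^2S_+\cong\Lambda^{2,0}$. The $B$-component says that $F=dc_1$ is a fixed nonzero multiple of this $(2,0)$-form. The class of the cocycle is $(F,\nu)$, so it is determined by the physical fields.

The physical components of $D^{(1)}(c_1,\psi,\nu)$ are given by $\delta_{Q'}$. Put $\beta=\langle r',\nu\rangle$, so that $\eta\nu=\beta\omega$. Then (4.1) gives

$$(F,\nu)\longmapsto\big(\lambda_1(d\beta\wedge\omega+\beta\kappa),\ \lambda_2\,\eta^\dagger F\big).$$

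Here $\lambda_1,\lambda_2$ are nonzero constants, and $\kappa$ is a constant $(2,0)$-form coming from $\zeta$.

The operator $D^{(1)}$ sends cocycles to cocycles, so the first entry is closed for every holomorphic $\beta$. This forces $\kappa=d\omega$. After rescaling $N$ and $\eta$, the action is therefore

$$(F,\nu)\mapsto(d(\eta\nu),\eta^\dagger F).$$

The scale of $\eta$ is immaterial, because $(\beta,\gamma)\mapsto(\lambda\beta,\gamma/\lambda)$ preserves the pairing.

Write the differential of $\mathbb E_\eta$ as $\delta=\delta^{(0)}+\delta^{(1)}$, with $\delta^{(1)}$ linear in $\eta$. We have shown that $\delta^{(1)}\Phi-\Phi D^{(1)}$ acts by zero on $\mathcal H^{-1}$. It also kills the constant ghost. By Lemma 5.2(b), it is null-homotopic.

The rescaling replaces the pairing of (P2) by $\varpi_t=\int dA\wedge A'+t\,\nu\wedge\nu'$ for some $t\ne0$. Since $D^{(1)}$ preserves $\varpi_{\mathcal T}$, the variation of $\varpi_t$ under $\delta^{(1)}$ is exact. By Lemma 5.2(c) it is zero. Now $\delta^{(1)}$ preserves $\varpi_1$ but does not preserve $\int\nu\wedge\nu'$. Hence $t=1$.

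**Step 3: the equivalence.** By Step 2 there is a map $f_1$ of degree $-1$ such that, for $f=\Phi+f_1$, the error $\mathsf r=\delta f-fD_q$ has only components of negative degree.

We have $\delta\mathsf r+\mathsf rD_q=0$. So the highest component of $\mathsf r$ is closed for $\delta^{(0)}$ and $D_Q$. By Lemma 5.2(a) it is exact, and we remove it by adding a term of lower degree to $f$. The grading is bounded, so after finitely many steps $f$ is a chain map.

Let $k$ be a contraction of the cone of $\Phi$. Its anticommutator with the differential of the cone of $f$ is the identity plus an operator that lowers degree. This is an invertible null-homotopic chain map. So the cone of $f$ is contractible, and $f$ is a homotopy equivalence.

The form $f^*\varpi-\varpi_{\mathcal T}$ is $D_q$-closed and has components in degrees $\le-1$. Its component of degree $-1$ is $D_Q$-exact by (P2). Subtract the corresponding $D_q$-coboundary. The highest remaining component is again $D_Q$-exact, by Lemma 5.2(c). Repeating this shows that the whole form is $D_q$-exact. Thus $f$ is an equivalence of theories.

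We record two facts for §7. First, $f(1)=1$, because the corrections to $\Phi$ lower degree. Second, for constant $q$, the map $f$ and its homotopy inverse and homotopies can be chosen with constant coefficients, by the last sentence of Lemma 5.2.

**Step 4: the remaining statements.** Parts (1) and (2) now follow from Proposition 3.1.

For (3), we first compute the untwisted cohomology on the round $S^6$.

- The Dirac operator and the conformal Laplacian are invertible, since the scalar curvature is positive.
- If $d_+B=0$, then $dB$ is harmonic and exact, hence zero.
- The cokernel of $d_+$ consists of harmonic three-forms, so it is zero.

Since $H^1(S^6)=H^2(S^6)=0$, the untwisted cohomology is $\mathbb C\cdot1$. Filtering by BV degree gives $H^\bullet(S^6,\mathcal T^q)=\mathbb C\cdot1$.

The ghost $1$ is not exact on any nonempty open set, because no component of $D_q$ lands in $c_0$. The long exact sequence of cohomology with supports in $Y$, together with excision, now gives (3). ∎

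## 7. Proof of Theorem C

**Step 1: reduction.** Write $D=D_{-1}+D_1+D_3+D_5$, where $D_k$ raises weight by $k$. The term $D_{-1}$ is a square-zero bundle map determined by $q(x)$. Square-zero supercharges of a given rank form one orbit of $\mathrm{SL}(S_+)\times\mathrm{Sp}(R)$. So $D_{-1}$ has constant rank, and its cohomology $G$ is a weight-graded vector bundle.

Choose a smooth deformation retraction onto $G$, with homotopy of weight $+1$. The series in the homological perturbation lemma terminates, since each further term raises weight by at least two more. It gives a homotopy equivalent complex

$$(G,\ D'=D_1'+D_3'+D_5').$$

Here $D_1'$ is induced by $D_1$ and has order at most one. Moreover $(D_1')^2=0$ and $D'1=0$.

**Step 2: the symbol.** The symbol $\sigma_\xi$ of $D_1'$ squares to zero. It makes each fibre $G_x$ a module over $\Lambda=\Lambda^\bullet T^*_{\mathbb C,x}$. This module depends only on $q(x)$, so we may compute it on flat space with constant $q$.

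There, §6 and B(4) give a constant-coefficient homotopy equivalence from $G$ to $\mathbb E_0$ in rank one, and to $\Omega_L$ in rank two. It sends $1$ to $1$. Regard all operators as polynomials in $\xi$. Both differentials vanish at $\xi=0$, so the constant term of the equivalence is invertible. Comparing linear terms shows that this constant term is $\Lambda$-linear. We obtain the following descriptions.

- In rank two, $G_x=\Lambda\cdot1\cong\Lambda/(L_x)$. Here $L_x$ is the null line spanned by the wedge of the two spinors in $q(x)$.
- In rank one, $\Lambda\cdot1\cong\Lambda/\Lambda^{\ge2,\bullet}$, and $G_x/\Lambda\cdot1\cong\Lambda^{0,\bullet}\otimes N_x$. The space $N_x$ is represented by the two scalars $\nu$, so it has weight two.

**Step 3: integrability.** Define the bundle map $p:\Omega^\bullet\to G$ by $p(\alpha)=\alpha\cdot1$. The operator $D_1'p-pd$ has zero symbol, so it is a bundle map. It vanishes on functions because it kills $1$.

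Suppose it vanishes on $(k-1)$-forms. Then it kills exact $k$-forms, because

$$D_1'p\,d\alpha=(D_1')^2p\alpha=0 .$$

Exact forms span every fibre, so it vanishes on $k$-forms. By induction $p$ is a chain map, and $\ker p$ is stable under $d$.

In rank two, this says that $L$ generates a differential ideal. Since $L$ is null for a Riemannian metric, $L\cap\bar L=0$. By Nirenberg's complex Frobenius theorem [Ni], a line bundle with these two properties is locally spanned by some $dz$. So $L$ is a THF and $(G,D_1')=\Omega_L$. The remaining terms $D_3',D_5'$ have degrees $3$ and $5$.

In rank one, it says that $d\Omega^{2,0}$ has no $(1,2)$-component. Let $\mathsf n:\Lambda^{1,0}\to\Lambda^{0,2}$ be the Nijenhuis tensor. Then $\mathsf n(\alpha)\wedge\alpha'=\alpha\wedge\mathsf n(\alpha')$ for all $(1,0)$-forms $\alpha,\alpha'$. Taking them independent gives $\mathsf n=0$. By the Newlander–Nirenberg theorem, $M$ is a complex manifold.

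On the quotient $\Omega^{0,\bullet}(N)$, the operator $D_1'$ has the Dolbeault symbol. On $\Omega^{0,k}(N)$ it therefore equals $\bar\partial_N+t_k$. Here $\bar\partial_N$ is the $(0,1)$-connection given by its action for $k=0$, the $t_k$ are bundle maps, and $t_0=0$.

If $t_k=0$, then $\bar\partial_N^2+t_{k+1}\bar\partial_N=0$. The first-order symbol of this equation gives $t_{k+1}=0$. So all $t_k$ vanish and $\bar\partial_N^2=0$, which makes $N$ holomorphic.

Choose a weight-preserving splitting $G=\Omega^{\le1,\bullet}\oplus\Omega^{0,\bullet}(N)$. The degree in $\mathbb E_0$ is the weight minus two on the first summand, and the weight minus three on the second. The diagonal part of $D_1'$ is the differential of $\mathbb E_0$. Its off-diagonal part maps the second summand to the first, so it has degree two. All components of $D_3'$ and $D_5'$ have degree at least two.

**Step 4: local triviality.** In either case write $D'=d_0+T_k+\cdots$. Here $d_0$ is the model differential, and $T_k$ is the lowest added term, of degree $k\ge2$. The equation $D'^2=0$ gives $[d_0,T_k]=0$.

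By Lemma 5.1, the endomorphism complexes of $\Omega_L$ and $\mathbb E_0$ are locally exact in degrees $\ge2$. So locally $T_k=[d_0,g]$, with $g$ even and of degree $k-1$. Conjugation by $1+g$ removes $T_k$ and otherwise changes only terms of higher degree. After finitely many steps, $D'$ is conjugate to $d_0$. ∎

For example, the type III background restricted to $S^6\setminus\overline Z$ has constant rank two. Its THF is given by $[w_1:w_2]$.
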